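\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,nicefrac}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\begin{document}
\title{A Short Proof of the $\nicefrac{4}{3}$-Approximation for Maximum Leaf Spanning Arborescences in DAGs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Maximum Leaf Spanning Arborescence problem (MLSA) asks for a spanning arborescence of a rooted digraph with as many leaves as possible. For acyclic digraphs (dags), Neuwohner obtained a $\frac43$-approximation from the following theorem: in the hereditary $3$-set packing problem, a solution that is locally optimal under swaps of at most $10$ sets has at least $\frac34$ of the optimum weight.

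We give a short, self-contained proof of this theorem, which moreover needs only swaps of at most $6$ sets. We complete both solutions to partitions and count sets instead of distributing weights. The original two-stage charging argument is then replaced by two brief exchange arguments and one count in whole units.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a digraph and let $r\in V$. A \emph{spanning $r$-arborescence} is a spanning tree of $G$ whose arcs all point away from $r$. Its \emph{leaves} are its vertices of out-degree zero.

\begin{definition}[Maximum Leaf Spanning Arborescence problem, MLSA]\
\begin{description}
\item[Input:] A digraph $G$ and a vertex $r$ that can reach all vertices of $G$.
\item[Task:] Maximize the number of leaves over all spanning $r$-arborescences.
\end{description}
\end{definition}

The problem models broadcasting from $r$ with few relay nodes. On general digraphs, it can be approximated within $\mathcal{O}(\sqrt{\mathrm{OPT}})$~\cite{DV} and within $92$~\cite{DT}. We are concerned with acyclic digraphs (dags). Here, Schwartges, Spoerhase and Wolff~\cite{SSW} showed APX-hardness and achieved a ratio of $2$. Fernandes and Lintzmayer lowered the ratio to $\frac32$~\cite{FL22} and later to $\frac75$~\cite{FL23}, and Neuwohner~\cite{Neu23,Neu25} reached $\frac43$.

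The last two results go through a set packing problem. A finite family $\mathcal{S}$ of non-empty sets is \emph{hereditary} if it is closed under taking non-empty subsets. A \emph{packing} is a subfamily of pairwise disjoint sets. Sets of size $1$, $2$ and $3$ are called \emph{singletons}, \emph{pairs} and \emph{triples}.

\begin{definition}[hereditary $3$-set packing problem]\
\begin{description}
\item[Input:] A hereditary family $\mathcal{S}$ of singletons, pairs and triples.
\item[Task:] Find a packing $A\subseteq\mathcal{S}$ of largest weight $w(A)\coloneqq\sum_{a\in A}(|a|-1)$.
\end{description}
\end{definition}

Neuwohner's algorithm is a local search that accepts a swap if it raises the weight, or if it keeps the weight and raises the number of triples. Her main theorem says that a packing admitting no such swap of at most $10$ sets is a $\frac43$-approximation. The proof distributes the weight of an optimum packing $B$ over the local optimum $A$ in two stages. The second stage has five cases with fractional amounts, and the verification takes six lemmas.

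We prove the same theorem, for the same notion of swap, with $6$ in place of $10$ (Theorem~\ref{thm:main}). The simplification comes from keeping the singletons, which have weight zero and are discarded in~\cite{Neu25}. Once $A$ and $B$ are filled up with singletons, they partition the same set, and the claim becomes
\[
\sum_{a\in A}(4-|a|)\le 3|B|.
\]
Local optimality, in turn, yields a Hall-type condition: $k\le 6$ sets of $B$ cannot cover $k+1$ sets of $A$. We apply this condition once and the preference for triples once. The inequality can then be read off.

Several ingredients have precedents. Counting the sets of a partition is the usual viewpoint in \emph{color saving}, where $w$ is maximized over the independent sets of a graph. For that problem, Halld\'orsson~\cite{Hal} already obtained a ratio of $\frac43$. Duh and F\"urer~\cite{DF} improved it to $\frac{360}{289}$, and to $\frac65$ in the absence of independent sets of size $4$, by combining local moves with matching computations. Matching theory also offers another route to the ratio $\frac43$ for our problem: it suffices to cover as many elements as possible by disjoint pairs and triples, which an extension of the blossom algorithm achieves~\cite{CHP}. These methods change the solution globally and do not give Neuwohner's theorem on swaps of bounded size. Our proof uses no matching algorithm and no external result. From~\cite{Neu25} we take the algorithm, the reduction from dags, and the idea of building swaps from trimmed sets of $B$. Our two layers of ``partners'' are akin to the covered sets of~\cite{Neu25} and to the layered constructions of Cygan~\cite{Cyg} and F\"urer and Yu~\cite{FY}.

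Section~\ref{sec:partitions} derives the counting form of the guarantee and uses it to reprove the reduction from dags. Section~\ref{sec:main} contains the analysis of the local search.

\section{From Leaves to Partitions}\label{sec:partitions}

\subsection{Counting Sets Instead of Weights}

Let $\mathcal{S}$ be hereditary and let $U\coloneqq\bigcup_{s\in\mathcal{S}}s$ be its \emph{ground set}. By adding singletons, we can extend any packing to a partition of $U$ of the same weight.

\begin{proposition}\label{prop:count}
Two partitions $A$ and $B$ of a finite set $U$ satisfy $w(B)\le\frac43\,w(A)$ if and only if
\begin{equation}\label{eq:goal}
\sum_{a\in A}(4-|a|)\le 3|B|.
\end{equation}
\end{proposition}
\begin{proof}
We have $w(A)=|U|-|A|$ and $w(B)=|U|-|B|$, so both inequalities say that $4|A|-|U|\le 3|B|$.
\end{proof}

\subsection{Reduction to Sets of Size at Most Three}

The next theorem is due to Fernandes and Lintzmayer. For completeness, we include a condensed version of the proof in~\cite{Neu25}.

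\begin{theorem}[\cite{FL23}]\label{thm:reduction}
If the hereditary $3$-set packing problem has a polynomial-time $\frac43$-approximation, then so does the MLSA in dags.
\end{theorem}
\begin{proof}
Given a dag $G=(V,E)$ with root $r$, let $\mathcal{S}$ consist of the non-empty subsets of the out-neighborhoods in $G$. Its ground set is $U=V\setminus\{r\}$. Greedily choose a maximal packing $M$ of four-element sets from $\mathcal{S}$, and let $U'\subseteq U$ be the part it leaves uncovered. Then $\mathcal{S}'\coloneqq\{s\in\mathcal{S}:s\subseteq U'\}$ is a hereditary family of sets of size at most $3$. Compute a $\frac43$-approximate packing for $\mathcal{S}'$, extend it to a partition $A'$ of $U'$, and put $A\coloneqq M\cup A'$.

For each $a\in A$, pick a vertex whose out-neighborhood contains $a$ and make it the parent of all elements of $a$. Every vertex except $r$ gets exactly one parent. Since $G$ is acyclic, following parents always leads to $r$. Thus, in polynomial time, we have found a spanning $r$-arborescence with at least $|V|-|A|=w(A)+1$ leaves.

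The sets of children of the non-leaves of an optimum arborescence form a partition $B\subseteq\mathcal{S}$ of $U$, and $\mathrm{OPT}=|V|-|B|=w(B)+1$. The non-empty sets $b\cap U'$ with $b\in B$ form a partition $B'\subseteq\mathcal{S}'$ of $U'$. Proposition~\ref{prop:count}, applied to $A'$ and $B'$, gives
\[
\sum_{a\in A}(4-|a|)=\sum_{a\in A'}(4-|a|)\le 3|B'|\le 3|B|.
\]
By the same proposition, $w(B)\le\frac43\,w(A)$, and hence $\mathrm{OPT}\le\frac43\,(w(A)+1)$.
\end{proof}

\section{Local Search for Hereditary $3$-Set Packing}\label{sec:main}

For set families $X$ and $P$, let $N(X,P)$ consist of the sets in $P$ that meet some set in $X$. For a single set $s$, we abbreviate $N(\{s\},P)$ to $N(s,P)$.

\begin{definition}[local improvement~\cite{Neu25}]
Let $A,X\subseteq\mathcal{S}$ be packings. Then $X$ is a \emph{local improvement} of $A$, of \emph{size} $|X|$, if $w(X)>w(N(X,A))$, or if these weights are equal and $X$ has more triples than $N(X,A)$.\footnote{Deleting the singletons from a local improvement leaves a local improvement. It therefore makes no difference whether singletons are admitted, as here, or ignored, as in~\cite{Neu25}.}
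\end{definition}

The algorithm starts from $A=\emptyset$. While $A$ has a local improvement $X$ of size at most $6$, it replaces $A$ by $(A\setminus N(X,A))\cup X$.

\begin{proposition}\label{prop:time}
The algorithm runs in polynomial time.
\end{proposition}
\begin{proof}
An iteration examines $\mathcal{O}(|\mathcal{S}|^6)$ candidates. Each swap lexicographically increases the vector $(w(A),\text{number of triples in }A)$, whose entries are integers between $0$ and $|U|\le|\mathcal{S}|$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $A$ and $B$ be packings in an instance $\mathcal{S}$ of the hereditary $3$-set packing problem. If $A$ has no local improvement of size at most $6$, then $w(B)\le\frac43\,w(A)$.
\end{theorem}

Fix such $A$ and $B$. Adding singletons to $A$ changes neither the weight nor the number of triples of any $N(X,A)$. We may therefore assume that $A$ and $B$ are partitions of the ground set, and it remains to prove~\eqref{eq:goal}. The \emph{neighbors} of $a\in A$ are the sets in $N(a,B)$. A set that lies in both $A$ and $B$ plays its two roles separately.

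\subsection{Partners}

\begin{definition}[partner]
Let $B_1$ consist of the sets $b\in B$ that contain a singleton of $A$. Let $B_2$ consist of the sets $b\in B\setminus B_1$ for which some pair of $A$ meets both $b$ and a set in $B_1$. For each $b$ in $B_1$ or $B_2$, fix one such singleton or pair, respectively, and call it the \emph{partner} $p(b)\in A$ of $b$.
\end{definition}

The map $p$ is injective. Indeed, if $p(b)$ is a singleton, then $b$ is its only neighbor, and if $p(b)$ is a pair, then $b$ is its only neighbor outside $B_1$.

\begin{lemma}\label{lem:hall}
If all neighbors of $a\in A$ lie in $B_1\cup B_2$, then $a$ is a partner.
\end{lemma}
\begin{proof}
Suppose that $a$ is not a partner. Obtain $Y$ from $N(a,B)$ by adding, for each $b\in N(a,B)\cap B_2$, the neighbor of $p(b)$ in $B_1$. Then $Y\subseteq B_1\cup B_2$ and $|Y|\le 2|a|\le 6$. The family
\[
R\coloneqq\{a\}\cup\{p(b):b\in Y\}\subseteq A
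\]
has $|Y|+1$ members, and $N(R,B)=Y$ by construction. Let $W$ be the union of the sets in $R$. As $\mathcal{S}$ is hereditary, $X\coloneqq\{b\cap W:b\in Y\}$ partitions $W$ into $|Y|$ sets of $\mathcal{S}$. Hence $N(X,A)=R$ and
\[
w(X)=|W|-|Y|>|W|-|R|=w(R).
\]
So $X$ is a local improvement of size at most $6$, contrary to our assumption.
\end{proof}

\begin{lemma}\label{lem:tie}
Every $b\in B_2$ has at most two elements that lie in pairs of $A$.
\end{lemma}
\begin{proof}
Otherwise, $b$ is a triple and $N(b,A)$ consists of at most three pairs, among them $p(b)$. One element $y$ of $p(b)$ lies in a set $b'\in B_1$; write $p(b')=\{z\}$. Since $\{y,z\}\subseteq b'$, the family $X\coloneqq\{b,\{y,z\}\}$ is a packing. It has weight $3$ and contains a triple, whereas $N(X,A)=N(b,A)\cup\{\{z\}\}$ has weight at most $3$ and contains no triple. So $X$ is a local improvement of size $2$, which is again impossible.
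\end{proof}

\subsection{No Set in $B$ Pays More than Three Coins}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the definition of $B_1$ and $B_2$, Lemma~\ref{lem:hall} applies to every singleton of $A$ and to every pair of $A$ with a neighbor in $B_1$. All of these sets are therefore partners. We let each $a\in A$ collect exactly $4-|a|$ coins from the sets in $B$:
\begin{enumerate}[(a)]
\item A partner $p(b)$ takes all of its coins from $b$.
\item A pair that is not a partner takes, for each of its two elements, one coin from the set of $B$ containing that element. As just noted, this set is not in $B_1$.
\item A triple takes one coin from a neighbor outside $B_1\cup B_2$. Such a neighbor exists by Lemma~\ref{lem:hall}, because triples are never partners.
\end{enumerate}
A set in $B_1$ pays three coins to its partner and nothing else. A set $b\in B_2$ pays two coins to its partner and nothing under~(c). Under~(b), it pays at most one coin, by Lemma~\ref{lem:tie} and because one of its elements lies in $p(b)$. Every other set in $B$ pays at most one coin per element. Thus, no set in $B$ pays more than three coins. This proves~\eqref{eq:goal}, and Proposition~\ref{prop:count} yields $w(B)\le\frac43\,w(A)$.
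\end{proof}

Proposition~\ref{prop:time} and Theorems~\ref{thm:main} and~\ref{thm:reduction} now give the approximation results of~\cite{Neu25}.

\begin{corollary}
Both the hereditary $3$-set packing problem and the MLSA in dags can be approximated within a factor of $\frac43$ in polynomial time.
\end{corollary}

\section{Conclusion}

Treating packings as partitions reduces Neuwohner's theorem to two exchanges: one of at most six sets that gains weight, and one of two sets that gains a triple without losing weight. Her lower bound construction~\cite{Neu25} shows that no constant swap size gives this local search a ratio below $\frac43$, so the ratio in Theorem~\ref{thm:main} is tight. We do not claim that the swap size $6$ is the least possible.

For families of pairs and triples that need not be hereditary, a ratio of $\frac43+\varepsilon$ is obtained in~\cite{Neu23} with swaps of logarithmic size. Both of our lemmas rely on trimming sets, and we leave open whether that analysis can be shortened in a similar way.

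\end{document}
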